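\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{\mathbf{H}}
\newcommand{\HV}{\mathrm{HV}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{Prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\begin{document}
\title{Modified integrals and commuting blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, based on the fact that two blow-ups of a link commute, of the theorem of Geer, Ha and Patureau-Mirand that a modified symmetrized integral defines an invariant of $3$-manifolds with a cohomology class. We also obtain the existence of these integrals by computing one trace in two bases.
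\end{abstract}

\maketitle

\section{Introduction}
In \cite{He}, Hennings obtained invariants of $3$-manifolds by evaluating a universal link invariant with the integral of a ribbon Hopf algebra. Ohtsuki \cite{Oh} defined universal invariants of colored links, and Virelizier \cite{V1} extended Hennings' construction to the Hopf $G$-coalgebras of Turaev \cite{Tu}. For an abelian group $G$ the result is an invariant of pairs $(M,\omega)$ with $\omega\in H^1(M,G)$, which often vanishes in non-semisimple examples.

Geer, Ha and Patureau-Mirand renormalized this invariant in \cite{GHP}, following their work \cite{GHP0} on unrolled quantum groups. They cut open one component of a surgery link, as in \cite{GPT,CGP}, and evaluate it with a \emph{modified symmetrized integral}, which is defined only for the colors in a subset $G'\subset G$. They prove that such an integral exists when the algebras of degree in $G'$ are finite dimensional and semisimple \cite[Theorem 3.5]{GHP}, and that every such integral gives an invariant $\HV'$ \cite[Theorem 3.11]{GHP}. The first proof goes through the theory of modified traces on projective modules \cite{BBG,Ha}. The second has to face two obstacles: a handle slide can destroy the last color in $G'$, and one cannot slide over the cut component. It overcomes them by restricting the slides, creating an auxiliary Hopf link, and carrying it with a marked point along a sequence of Kirby moves.

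We reprove both theorems. The main point is to work with the blow-up of Fenn and Rourke \cite{FR} alone. A blow-up changes no existing color and needs the integral only on the new component, so it meets neither obstacle. A blow-down may still remove the last color in $G'$. But any two blow-ups of a link have a common blow-up, because two arcs in a $3$-manifold are generically disjoint, and this makes invariance under blow-downs automatic. No handle slide, Hopf link or rewriting of a sequence of moves is needed.

Testing a quantum invariant on the Fenn--Rourke move is classical \cite{RT,He,KR}, and the idea of cutting an auxiliary component comes from \cite{GHP} (compare the $H$-stabilization of \cite{CGP}). The common blow-up is elementary and may be folklore; we have not seen it used for this purpose. Our existence proof takes from Beliakova, Blanchet and Gainutdinov \cite{BBG} and Ha \cite{Ha} the idea of viewing an endomorphism of $\Ho_a\otimes\Ho_b$ as a matrix over $\Ho_{a+b}$. We observe that this step suffices, with no trace on a category of modules; a proof without modified traces is left open in \cite[Remark 3.2]{GHP}. Apart from standard facts about ribbon Hopf algebras and framed links, we quote two classical results, neither of which involves $G'$ or the modified integral: the isotopy invariance of the universal invariant, and the Kirby--Fenn--Rourke theorem.

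The paper is organized as follows. Section \ref{S:univ} recalls the universal invariant and computes the effect of a blow-up on it. Section \ref{S:mod} proves existence (Theorem \ref{T:exist}) and invariance (Theorem \ref{T:inv}). In \cite{GHP} the modified integral is written in terms of certain central elements $z_a$. The example of Section \ref{S:ex} shows that these need not exist in positive characteristic. Theorem \ref{T:exist} gives the modified integral in every characteristic, and recovers the formula of \cite{GHP} whenever the $z_a$ exist.

\section{The universal invariant and $G$-manifolds}\label{S:univ}
Throughout, $\K$ is an algebraically closed field and $G$ is an abelian group.

\subsection{Ribbon Hopf $G$-coalgebras}
We follow the conventions of \cite{GHP}; see \cite{Oh,V2} for the basic theory. A \emph{Hopf $G$-coalgebra} $\Ho$ consists of $\K$-algebras $\Ho_a$ for $a\in G$, algebra maps $\Delta_{a,b}:\Ho_{a+b}\to\Ho_a\otimes\Ho_b$ and $\ve:\Ho_0\to\K$, and linear bijections $S_a:\Ho_a\to\Ho_{-a}$, subject to the coassociativity, counit and antipode axioms. The $\Ho_a$ may have infinite dimension. We drop degrees when the context determines them, omit summation signs, and write $y_1\otimes\cdots\otimes y_k$ for an iterated coproduct of $y$. The antipode reverses products and coproducts. Left multiplication by $x$ is denoted $L_x$.

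We call $\Ho$ \emph{pivotal} if it comes with elements $g=g_a\in\Ho_a$ such that $\Delta(g)=g\otimes g$, $\ve(g)=1$ and $S^2(x)=gxg^{-1}$. The antipode axioms and their images under $S$ then give, for $y\in\Ho_0$,
\begin{equation}\label{E:caps}
\begin{aligned}
S(y_1)y_2&=\ve(y)1,&\qquad y_1S(y_2)&=\ve(y)1,\\
S(y_2)gy_1&=\ve(y)g,& y_2g^{-1}S(y_1)&=\ve(y)g^{-1}.
\end{aligned}
\end{equation}

\begin{Def}[ribbon structure]
A pivotal $\Ho$ is \emph{ribbon} if it comes with invertible elements $R=r\otimes s\in\Ho_a\otimes\Ho_b$, for all $a,b\in G$, such that
\begin{gather*}
R\,(y_1\otimes y_2)=(y_2\otimes y_1)\,R,\\
(\Id\otimes\Delta)R=R_{13}R_{12},\qquad(\Delta\otimes\Id)R=R_{13}R_{23},
\end{gather*}
and such that the \emph{twist} $\theta=sgr$ equals $rg^{-1}s$ in each $\Ho_a$.
\end{Def}
The twist is $u^{-1}g$, where $u=S(s)r$ is the Drinfeld element. It has the usual properties \cite[Section 6]{V2}: it is central and invertible, and
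\begin{equation}\label{E:twist}
S(\theta)=\theta,\qquad\Delta(\theta)=(\theta\otimes\theta)R_{21}R.
\end{equation}

\begin{Def}[symmetrized integral]
A \emph{symmetrized integral} on a pivotal $\Ho$ consists of linear forms $\mu=\mu_a:\Ho_a\to\K$ with $\mu(xy)=\mu(yx)$, $\mu\circ S=\mu$ and
\begin{equation}\label{E:right}
\mu(y_1)\,gy_2=\mu(y)1.
\end{equation}
\end{Def}
Applied to $S(y)$, Equation \eqref{E:right} reads $\mu(y_2)S(y_1)=\mu(y)g^{-1}$. Since $S(g)=g^{-1}$, this gives
\begin{equation}\label{E:left}
\mu(y_2)\,g^{-1}y_1=\mu(y)1.
\end{equation}
For ribbon $\Ho$, the integral is \emph{twist non-degenerate} if $\mu_0(g\theta)$ and $\mu_0(g^{-1}\theta^{-1})$ are non-zero. As in \cite{GHP}, it is then rescaled so that these two scalars are $\delta$ and $\delta^{-1}$. Because $S(\theta g)=g^{-1}\theta$, we have
\begin{equation}\label{E:delta}
\mu_0(g^{-1}\theta^{\pm1})=\delta^{\pm1}.
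\end{equation}
For the rest of this section $\Ho$ is ribbon and $\mu$ is such an integral.

\subsection{The universal invariant of $G$-tangles}
A \emph{$G$-tangle} is a framed oriented tangle with a color in $G$ on each component, and a \emph{$G$-link} is one without endpoints. A \emph{$k$-string $G$-link} is a $G$-tangle with $k$ open components, the $i$-th running from the $i$-th bottom point to the $i$-th top point, and any number of closed components. To \emph{reverse} a component is to change both its orientation and the sign of its color.

In a diagram, the \emph{signed color} of a strand of color $a$ is $a$ where it points up and $-a$ where it points down. Given adjacent strands with signed colors $c_1,\dots,c_k$, we \emph{place} an element of $\Ho_{c_1}\otimes\cdots\otimes\Ho_{c_k}$ on them by putting its $i$-th factor as a bead on the $i$-th strand, after applying $S$ if that strand points down.

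Place $R$ just below each crossing whose overpass joins the lower left and upper right corners, and $R^{-1}$ just above every other crossing. Put $g$ on each cap, and $g^{-1}$ on each cup, that is traversed from left to right. Follow each component along its orientation, multiplying its beads from right to left, and apply $\mu$ if the component is closed. This gives an element
\[
J_\mu(T)\in\Ho_{a_1}\otimes\cdots\otimes\Ho_{a_k},
\]
where the $a_i$ are the colors of the open components of $T$. It is the universal invariant of Lawrence and Ohtsuki with its closed components evaluated by $\mu$, and it depends only on the isotopy class of $T$ \cite{La,Oh,V1}. Closing an upward strand on the right applies $\mu L_g$ to its factor, and closing it on the left applies $\mu L_{g^{-1}}$.

The \emph{row of $y\in\Ho_{c_1+\cdots+c_k}$} is the set of beads obtained by placing $y_1\otimes\cdots\otimes y_k$. Let $C(\Ho_{a_1}\otimes\cdots\otimes\Ho_{a_k})$ be the commutant of the image of the iterated coproduct; thus $C(\Ho_a)$ is the center of $\Ho_a$. The following properties are well known, and we include their proofs.

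\begin{Prop}\label{P:J}
\begin{enumerate}
\item If $T$ is a $k$-string $G$-link, then $J_\mu(T)$ lies in $C(\Ho_{a_1}\otimes\cdots\otimes\Ho_{a_k})$.
\item Reversing a closed component does not change $J_\mu$.
\item In computing $J_\mu$, a full $\pm1$ twist of a band of vertical framed strands, with any orientations, may be replaced by the row of $\theta^{\pm1}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Since $S$ reverses products, placing $x$ just above $x'$ is the same as placing $xx'$, whatever the orientations.

(1) Move the row of $y$ from the bottom of the diagram to the top. It passes crossings by the first axiom for $R$, and the four kinds of caps and cups by \eqref{E:caps}.

(2) Rotate the crossings so that both strands point up at each of them. The component then alternates between ascending arcs, which carry the beads of the crossings, and descending arcs, which together with the cap and cup at their ends carry $g$, $1$ or $g^{-1}$. Reversal applies $S$ to each of these beads and reverses their order. So it applies $S$ to their product, and $\mu\circ S=\mu$.

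(3) A positive curl contributes $\theta=S(\theta)$, which is the case of one strand. The positive twist of $k$ strands consists of the twist of the first $k-1$, a curl on the last, and one turn of the last around the others. By the coproduct axioms for $R$, this turn places $R_{21}R$ with its first factor spread over $k-1$ strands by the coproduct. So \eqref{E:twist} gives the induction step. The negative twist is the inverse of the positive one.
\end{proof}

\subsection{$G$-manifolds and blow-ups}
A \emph{$G$-manifold} is a closed connected oriented $3$-manifold $M$ with a class $\omega\in H^1(M,G)=\operatorname{Hom}(H_1(M),G)$. A \emph{presentation} of it is a $G$-link $L\subset S^3$ on which surgery gives the oriented manifold $M$, each component being colored by the value of $\omega$ on its meridian. We write $\sigma(L)$ for the signature of the linking matrix.

Let $D$ be an embedded oriented disc transverse to $L$, with $\partial D$ disjoint from $L$. The \emph{blow-up} of $L$ along $D$ with sign $e=\pm1$ gives a full $e$ twist to the $k\geq0$ framed strands through $D$, and adds $\partial D$ as a new component with framing $e$. When the $k$ strands are drawn vertically, this is the following operation:
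\begin{quote}
add an upward strand on their left, give all $k+1$ strands a full $e$ twist, and close the new strand on the left.
\end{quote}
A blow-up adds $e$ to the signature, and the two surgered manifolds are identified by a diffeomorphism which preserves the old meridians \cite[Chapter 5]{GS}. So it is again a presentation of $(M,\omega)$, and \emph{the old components keep their colors}. As $\omega$ vanishes on the framing curve of the new component, the new color $c_0$ is determined by the signed colors of the $k$ strands:
\begin{equation}\label{E:color}
c_0+c_1+\cdots+c_k=0.
\end{equation}

By the theorem of Kirby \cite{Ki} and Fenn--Rourke \cite{FR}, in the form given in \cite[Theorem 5.3.6]{GS}, every orientation preserving diffeomorphism between the results of surgery on two framed links in $S^3$ is realized, up to isotopy, by isotopies, blow-ups and their inverses. Transporting $\omega$ along these moves gives the statement we need.

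\begin{theo}[Kirby, Fenn--Rourke]\label{T:FR}
Any two presentations of a $G$-manifold are related by isotopies, reversals of components, blow-ups and their inverses.
\end{theo}

Blow-ups of $G$-tangles are defined in the same way, using \eqref{E:color}.

\begin{Prop}\label{P:blow}
A blow-up with sign $e$ multiplies $J_\mu$ by $\delta^e$.
\end{Prop}
\begin{proof}
By \eqref{E:color} and Proposition \ref{P:J}(3), the twist of the $k+1$ strands may be replaced by the row of $t=\theta^e\in\Ho_0$. Closing the first strand on the left leaves on the others the row of
\[
\mu(g^{-1}t_1)\,t_2=\mu_0(g^{-1}t)1=\delta^e1,
\]
where we used \eqref{E:right} with $y=g^{-1}t$, and then \eqref{E:delta}.
\end{proof}

\section{The modified integral and its invariant}\label{S:mod}
In the first two subsections $\Ho$ is any pivotal Hopf $G$-coalgebra with a symmetrized integral $\mu$.

\subsection{Ambidexterity as a change of basis}
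The algebra $\Ho_{a+b}$ acts on $\Ho_a\otimes\Ho_b$ by left multiplication through $\Delta_{a,b}$. The next identity is \cite[Proposition 3.1]{GHP}, written in bases.

\begin{Prop}\label{P:ambi}
Suppose $\Ho_a$ and $\Ho_b$ have finite bases $(v_i)$ and $(w_j)$, with dual bases $(v_i^*)$ and $(w_j^*)$. For every $\Ho_{a+b}$-linear endomorphism $f$ of $\Ho_a\otimes\Ho_b$,
\[
\sum_j(\mu_a\otimes w_j^*L_g)\,f(1\otimes w_j)
=\sum_i(v_i^*L_{g^{-1}}\otimes\mu_b)\,f(v_i\otimes1).
\]
\end{Prop}
\begin{proof}
Both $(1\otimes w_j)$ and $(v_i\otimes1)$ are bases of $\Ho_a\otimes\Ho_b$ over $\Ho_{a+b}$. Indeed, the maps
\[
y\otimes w\mapsto y_1\otimes y_2w,\qquad v\otimes y\mapsto y_1v\otimes y_2\qquad(y\in\Ho_{a+b})
\]
have inverses $x\otimes w\mapsto x_1\otimes S(x_2)w$ and $v\otimes x\mapsto S^{-1}(x_1)v\otimes x_2$.

Write $f(1\otimes w_j)=\sum_l\Delta(A_{jl})(1\otimes w_l)$ with $A_{jl}\in\Ho_{a+b}$. By \eqref{E:right} the left side is $\sum_{j,l}\mu(A_{jl})w_j^*(w_l)=\mu(\tr A)$. Likewise, by \eqref{E:left} the right side is $\mu(\tr B)$, where $B$ is the matrix of $f$ in the basis $(v_i\otimes1)$. Now $B=PAP^{-1}$ for the transition matrix $P$, so $\mu(\tr B)=\mu(\tr A)$ by the symmetry of $\mu$.
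\end{proof}
The common value is $\mu_{a+b}$ applied to the Hattori--Stallings trace of $f$.

\subsection{Existence of the modified integral}
For $x=x'\otimes x''\in C(\Ho_a\otimes\Ho_b)$, consider the two partial closures
\[
x^{r}=x'\,\mu(gx'')\in\Ho_a,\qquad x^{l}=\mu(g^{-1}x')\,x''\in\Ho_b.
\]
They are central, since \eqref{E:caps} and the symmetry of $\mu$ give
\begin{align*}
yx^r&=y_1x'\,\mu\bigl(S(y_3)gy_2x''\bigr)=x'y_1\,\mu\bigl(S(y_3)gx''y_2\bigr)=x^ry,\\
yx^l&=\mu\bigl(g^{-1}S(y_1)y_2x'\bigr)\,y_3x''=\mu\bigl(g^{-1}S(y_1)x'y_2\bigr)\,x''y_3=x^ly.
\end{align*}

\begin{Def}[{\cite[Definition 3.4]{GHP}}]\label{D:mod}
Let $G'$ be any subset of $G$. A \emph{modified symmetrized integral} on $G'$ consists of linear forms $\mu'_a:C(\Ho_a)\to\K$, for $a\in G'$, such that $\mu'_a(x^r)=\mu'_b(x^l)$ for all $a,b\in G'$ and $x\in C(\Ho_a\otimes\Ho_b)$.
\end{Def}

If $\Ho_a$ is finite dimensional and semisimple, then $\Ho_a=\prod_V\End(V)$, where $V$ runs over its simple modules. Let $1_V$ be the unit of the factor $\End(V)$ and $\chi_V$ the character of $V$. Being symmetric, $\mu_a$ has a unique expression $\mu_a=\sum_Vd_V\chi_V$ with $d_V\in\K$.

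\begin{theo}\label{T:exist}
Suppose $\Ho_a$ is finite dimensional and semisimple for every $a\in G'$.
\begin{enumerate}
\item The formula $\mu'_a(1_V)=d_V^2$ defines a modified symmetrized integral on $G'$.
\item There is a central $z_a\in\Ho_a$ with $\mu_a(y)=\tr(L_{z_ay})$ for all $y$ if and only if $d_V=0$ whenever $\dim V=0$ in $\K$. In particular $z_a$ exists in characteristic zero. For any such $z_a$,
\[
\mu'_a(z)=\mu_a(z_az)=\tr(L_{z_a^2z})\quad\text{for all }z\in C(\Ho_a).
\]
\end{enumerate}
\end{theo}
\begin{proof}
For $y,h\in\Ho_a$, the endomorphism $v\mapsto yvh$ of $\Ho_a$ has trace $\sum_V\chi_V(y)\chi_V(h)$. This equals $\mu_a(y)$ for all $y$ exactly when
\begin{equation}\label{E:h}
\chi_V(h)=d_V\quad\text{for all }V.
\end{equation}
For each $a\in G'$ choose a solution $h_a$, that is, a matrix of trace $d_V$ in each factor. Then $\mu_a(1_Vh_a)=d_V^2$, so $\mu'_a(z)=\mu_a(zh_a)$ for central $z$.

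Let $a,b\in G'$ and $x\in C(\Ho_a\otimes\Ho_b)$. The map $f(m)=x\,m\,(h_a\otimes h_b)$ is $\Ho_{a+b}$-linear, and for it Proposition \ref{P:ambi} reads
\[
\mu_a(x'h_a)\,\mu_b(gx'')=\mu_a(g^{-1}x')\,\mu_b(x''h_b).
\]
This is $\mu'_a(x^r)=\mu'_b(x^l)$, which proves (1). The elements $z_a$ of (2) are the central solutions $\sum_V\lambda_V1_V$ of \eqref{E:h}, that is, those with $\lambda_V\dim V=d_V$. This gives the criterion, and the formula follows by taking $h_a=z_a$.
\end{proof}

\subsection{The modified invariant}
Now let $\Ho$ be ribbon, with a twist non-degenerate symmetrized integral $\mu$ and an arbitrary modified symmetrized integral $\mu'$ on $G'$. We assume neither finite dimension nor semisimplicity. Following \cite{GHP}, a $G$-manifold $(M,\omega)$ is \emph{admissible} if the image of $\omega$ meets $G'$, and a presentation is \emph{computable} if one of its colors lies in $G'$.

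Let $L$ be computable and let $K$ be a component with color $a\in G'$. Removing from $S^3$ a small ball around a point of $K$ gives a $1$-string $G$-link $T_K$ with closure $L$. Its isotopy class depends only on that of $(L,K)$, since the ball can slide along $K$. By Proposition \ref{P:J}(1) the element $J_\mu(T_K)$ is central, so we may set
\[
F(L)=\delta^{-\sigma(L)}\,\mu'_a\bigl(J_\mu(T_K)\bigr).
\]
This is the expression which defines $\HV'$ in \cite{GHP}.

\begin{Lem}\label{L:F}
The scalar $F(L)$ does not depend on $K$. Every blow-up $L'$ of a computable presentation $L$ is computable, and $F(L')=F(L)$.
\end{Lem}
\begin{proof}
Let $K'$ be another component, with color $b\in G'$. Cut both components, so that $L$ is the closure of a $2$-string $G$-link $T$ with first strand $K$ and second strand $K'$. Then $x=J_\mu(T)$ lies in $C(\Ho_a\otimes\Ho_b)$. Closing the second strand on the right gives $T_K$, and closing the first on the left gives $T_{K'}$. So $J_\mu(T_K)=x^r$ and $J_\mu(T_{K'})=x^l$, and the first claim is Definition \ref{D:mod}.

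In $L'$ the component $K$ still has color $a$. Cut it away from the disc, and apply Proposition \ref{P:blow} and $\sigma(L')=\sigma(L)+e$.
\end{proof}

\begin{Lem}\label{L:discs}
Let $L$ be any presentation of an admissible $G$-manifold.
\begin{enumerate}
\item Some blow-up of $L$ has its new component colored in $G'$.
\item Any two blow-ups $L_1,L_2$ of $L$ have, up to isotopy, a common blow-up $L_{12}$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $a\in G'$ be a value of $\omega$. The meridians generate $H_1(M)$, so $-a$ is a sum of colors of $L$ and their opposites, with repetitions allowed. Take disjoint small meridian discs, one for each term and oriented according to its sign. Join them in a chain by thin bands which miss $L$ and respect the orientations, to get one embedded disc $D$. (For the empty sum take a disc missing $L$.) By \eqref{E:color}, a blow-up along $D$ has new color $a$.

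(2) Let $D_1,D_2$ be the two discs. The isotopy class of $L_i$ does not change if we move $D_i$ by an ambient isotopy preserving $L$, or shrink it to a subdisc containing $D_i\cap L$ in its interior. Choose an embedded arc $\gamma_i$ in the interior of $D_i$ passing through all the points of $D_i\cap L$. Push $D_1$ slightly along $L$, so that the finite sets $D_1\cap L$ and $D_2\cap L$ become disjoint. The arcs can now meet only away from $L$. As $1+1<3$, a small isotopy of $D_1$ supported away from $L$ makes them disjoint. Shrink each $D_i$ to a thin neighborhood of $\gamma_i$ in $D_i$.

The discs are now disjoint, so the two blow-ups take place in disjoint balls, and neither changes the signed colors seen by the other. Performing both gives $L_{12}$.
\end{proof}

\begin{theo}\label{T:inv}
Every admissible $G$-manifold $(M,\omega)$ has a computable presentation $L$, and $\HV'(M,\omega)=F(L)$ does not depend on the choice of $L$.
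\end{theo}
\begin{proof}
Let $L$ be any presentation of $(M,\omega)$, computable or not. By Lemma \ref{L:discs}(1) it has a computable blow-up $L_1$. Put
\[
\overline F(L)=F(L_1).
\]
Let $L_2$ be any blow-up of $L$, and let $L_{12}$ be a common blow-up of $L_1$ and $L_2$. By Lemma \ref{L:F}, $L_{12}$ is computable and $F(L_{12})=F(L_1)$. If $L_2$ is computable, then also $F(L_{12})=F(L_2)$, so $\overline F$ is well defined. For arbitrary $L_2$ we then get
\[
\overline F(L_2)=F(L_{12})=F(L_1)=\overline F(L).
\]
Thus the isotopy invariant $\overline F$ is unchanged by blow-ups, and hence by their inverses.

To treat the reversal of a component of $L$, choose $L_1$ as in Lemma \ref{L:discs}(1) and cut its new component. The reversal changes neither the signature nor the signed colors in \eqref{E:color}, and it affects only a closed component of the cut link. So it preserves $\overline F$ by Proposition \ref{P:J}(2).

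By Theorem \ref{T:FR}, $\overline F$ takes the same value on all presentations of $(M,\omega)$. By Lemma \ref{L:F}, it equals $F$ on the computable ones.
\end{proof}

\section{An example in positive characteristic}\label{S:ex}
The motivating example for Theorem \ref{T:inv} comes from quantum $\mathfrak{sl}_2$ and is worked out in \cite[Section 4]{GHP}. Here we show that the condition in Theorem \ref{T:exist}(2), which is absent from \cite[Theorem 3.5]{GHP}, can fail.

Let $\K$ have characteristic $p>0$, and let $G=\Z/p\Z\subset\K$ and $G'=G\setminus\{0\}$. Put
\[
\Ho_a=\K\langle X,Y\rangle/(X^p,\;Y^p,\;XY-YX-a).
\]
With $X,Y$ primitive and $g=1$ this is a pivotal Hopf $G$-coalgebra, and each $\Ho_a$ has the basis $X^iY^j$, $0\le i,j<p$. Let $\mu_a$ be the coefficient of $X^{p-1}Y^{p-1}$. The binomial formula gives \eqref{E:right}. The form $\mu_a$ is symmetric because it vanishes on
\[
[X,X^iY^j]=aj\,X^iY^{j-1}\quad\text{and}\quad[Y,X^iY^j]=-ai\,X^{i-1}Y^j.
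\]
Then $S(X^iY^j)=(-1)^{i+j}Y^jX^i$ gives $\mu\circ S=\mu$. So $\mu$ is a symmetrized integral.

For $a\neq0$, the algebra $\Ho_a$ acts irreducibly on $V=\K[t]/(t^p)$ by $X=a\,\frac{d}{dt}$ and $Y=t$, so $\Ho_a\cong\End(V)$ is semisimple. Here $\tr(L_y)=p\,\chi_V(y)=0$ for all $y$, while $\mu_a\ne0$. Hence no element $z_a$ exists. On the other hand $\chi_V(X^{p-1}Y^{p-1})=a^{p-1}(p-1)!=-1$, so $d_V=-1$, and Theorem \ref{T:exist}(1) gives a modified symmetrized integral with $\mu'_a(1)=1$.

\end{document}
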